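\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
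\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\begin{document}
\title[Fulton--Lazarsfeld inequalities]{Fulton--Lazarsfeld inequalities for Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all universal linear inequalities among the Chern classes of a flag of Higgs subbundles in a semistable logarithmic Higgs bundle with vanishing Chern classes. For every reductive structure group, they are generated by the Schubert classes. In particular, the Fulton--Lazarsfeld inequalities hold for every step of the Hodge filtration of a polarized variation of Hodge structure, although these bundles are usually not nef. For nilpotent Higgs fields we also obtain inequalities of Hodge index type.

These results come from a Higgs version of the numerical criterion of Miyaoka and Nakayama, in which curves are replaced by the subvarieties of the projective bundle that are invariant under the Higgs field. We prove it by reducing modulo $p$ and letting $p$ tend to infinity.
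\end{abstract}

\maketitle

\section{Introduction}

The Chern classes of a nef vector bundle are governed by the theorem of Fulton and Lazarsfeld \cite{FL}. For a partition $\nu$, let $s_\nu(Q)$ be the Schur polynomial in the Chern roots of a bundle $Q$, so that $s_{(1^k)}(Q)=c_k(Q)$. If $Q$ is nef, then
\begin{equation}\label{FLineq}
s_\nu(Q)\cdot S\ge 0
\end{equation}
for every subvariety $S$ of dimension $|\nu|$. These inequalities generate all linear inequalities that hold for every nef bundle. Demailly, Peternell and Schneider \cite{DPS} extended (\ref{FLineq}) to K\"ahler manifolds, and Ross and Toma \cite{RT} found inequalities of Hodge index type for the same classes.

Hodge theory is a major source of nef bundles. The smallest step of the Hodge filtration of a polarized variation of Hodge structure is nef, by Griffiths \cite{Gri} and Kawamata \cite{Kaw}. More generally, a quotient of a semistable Higgs bundle with vanishing Chern classes is nef if the Higgs field induces \emph{zero} on it; see Zuo \cite{Zuo}, Brunebarbe \cite{Bru} and Langer \cite{La22}. When the induced field is not zero, the quotient need not be nef. This happens for the other steps of the Hodge filtration. Their degrees on curves are still nonnegative, which is the basis of the Arakelov inequalities \cite{Pet}, but the theorem of Fulton and Lazarsfeld says nothing about their higher Chern classes.

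Bruzzo and Hern\'andez Ruip\'erez \cite{BHR} proposed a substitute for nefness that is tested on Higgs quotients over curves. It gives inequalities for the classes of the components of the Higgs Grassmannian \cite[Theorem 5.1]{BGH}, but it is difficult to relate to the Chern classes of the bundle itself. Even for the discriminant, such a relation is the subject of a conjecture of Bruzzo and Gra\~na Otero \cite{BG}. We consider the following problem.

\begin{ques*}
Which inequalities hold among the Chern classes of the Higgs quotients of a semistable Higgs bundle with vanishing Chern classes? What numerical property of the Higgs bundle takes the place of nefness?
\end{ques*}

We answer both parts, in every rank and dimension and with logarithmic poles allowed.

\subsection{Main result}

Let $X$ be a smooth complex projective variety of dimension $n$, let $H$ be an ample divisor, and let $D$ be a simple normal crossing divisor, possibly empty. Higgs fields take values in $\Omega=\Omega^1_X(\log D)$, and semistability means slope semistability with respect to $H$. A class in $H^{2k}(X,\QQ)$ is \emph{nef} if it is nonnegative on all subvarieties of dimension $k$, including those contained in $D$.

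Fix a connected reductive group $G\subset \mathrm{GL}(U)$ over $\CC$ and a parabolic subgroup $P\subset G$.

\begin{defi}\label{flattype}
A \emph{Higgs $P$-bundle of flat type} on $(X,D)$ is a principal $P$-bundle $\CP$ with a section $\theta$ of $\mathrm{ad}(\CP)\otimes\Omega$ such that
\begin{itemize}
\item[(i)] the associated pair $(\CP(U),\theta)$ is a semistable Higgs bundle;
\item[(ii)] the rational characteristic classes of positive degree of the induced $G$-bundle vanish.
\end{itemize}
\end{defi}

The map $H^*(BP,\QQ)\to H^*(G/P,\QQ)$ is surjective, and its kernel is generated by $H^{>0}(BG,\QQ)$. By (ii), the characteristic classes of $\CP$ therefore define a ring homomorphism
$$
\rho: H^*(G/P,\QQ)\longrightarrow H^*(X,\QQ).
$$
For $G=\mathrm{GL}(U)$, the data amount to a semistable Higgs bundle $(E,\theta)$ with vanishing rational Chern classes and a flag of $\theta$-stable subbundles $E_i$. Then $\rho$ sends the Chern classes of the tautological quotient bundles on the flag variety to those of the bundles $E/E_i$.

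\begin{example}\label{vhs}
Consider a polarized variation of Hodge structure on $X\setminus D$. If $D=\emptyset$, it may be a complex variation. If $D\ne\emptyset$, we assume that it is defined over $\ZZ$ and has unipotent local monodromy. The Hodge filtration extends to subbundles $\CF^j$ of the canonical extension $\CV$ \cite{Sch}, and the rational Chern classes of $\CV$ vanish \cite[Appendix B]{EV}. The graded bundle $E=\bigoplus \CF^j/\CF^{j+1}$ carries a nilpotent Higgs field. It is semistable, by \cite{Si90} applied to a general complete intersection curve. The Higgs quotients $\bigoplus_{i\ge j}\CF^i/\CF^{i+1}$ of $E$ form a flag and have the same Chern classes as the $\CF^j$.

The bundles $\CF^j$ need not be nef. For the third symmetric power of the uniformizing variation on a curve $C$ of genus at least two, the graded pieces are $L^3,L,L^{-1},L^{-3}$ with $L^2=K_C$. The step of rank three has the quotient $L^{-1}$.
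\end{example}

Our main theorem is the following. Lorentzian polynomials are recalled in Section \ref{prelim}.

\begin{theorem}\label{main}
Let $\gamma\in H^{2k}(G/P,\QQ)$.
\begin{itemize}
\item[(1)] The class $\rho(\gamma)$ is nef for every $(X,D)$ and every Higgs $P$-bundle of flat type on it if and only if $\gamma$ is a nonnegative combination of Schubert classes.
\item[(2)] Suppose that $\theta$ is nilpotent and that $\gamma$ is the class of a subvariety of $G/P$. Then for every subvariety $S\subset X$ of dimension $k+b$ and all nef divisors $L_1,\ldots,L_s$ on $X$, the polynomial
$$
\rho(\gamma)\cdot(x_1L_1+\cdots+x_sL_s)^b\cdot S
$$
is Lorentzian. In particular, if $k=n-2$, then the form $(\alpha,\beta)\mapsto\rho(\gamma)\cdot\alpha\cdot\beta$ on $N^1(X)_{\mathbb R}$ has at most one positive eigenvalue.
\end{itemize}
\end{theorem}

By (1), the characteristic numbers of $\CP$ on any subvariety of $X$ are those of an effective $\QQ$-cycle on $G/P$. For Hodge bundles this has the following consequences.

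\begin{coro}\label{hodge}
In the situation of Example \ref{vhs}, the following hold.
\begin{itemize}
\item[(1)] Every product of Schur classes of the bundles $\CF^j$ is nef. In particular, each $\CF^j$ satisfies {\rm (\ref{FLineq})}.
\item[(2)] For each $j$, the sequence $c_k(\CF^j)\cdot H^{n-k}$, $0\le k\le n$, is nonnegative and log-concave, with no internal zeros.
\item[(3)] Write $\ell=\sum_j c_1(\CF^j)=\rho(\ell_0)$, where $\ell_0$ is the corresponding ample class on the flag variety. Let $\gamma$ be a nonzero class of degree $2k$ on the flag variety. Then every subvariety $S\subset X$ of dimension $k$ satisfies
$$
\Big(\min_\Sigma\frac{\gamma\cdot\Sigma}{\ell_0^k\cdot\Sigma}\Big)\,\ell^k\cdot S
\ \le\ \rho(\gamma)\cdot S\ \le\
\Big(\max_\Sigma\frac{\gamma\cdot\Sigma}{\ell_0^k\cdot\Sigma}\Big)\,\ell^k\cdot S,
$$
where $\Sigma$ runs over the Schubert varieties of dimension $k$.
\end{itemize}
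\end{coro}

When $D=\emptyset$, the Hodge filtration can also be studied through invariant forms on the period domain; see Griffiths \cite{Gri}, and Robles \cite{Rob} for the role of Schubert varieties there. These forms are singular along a boundary divisor, and they do not describe other Higgs subbundles. In characteristic $p$, Cooper and Goldring \cite{CG} conjectured that the Chern classes of $\bigoplus_j\CF^j$ are nonnegative combinations of classes of zip strata. Corollary \ref{hodge} (1) contains a numerical counterpart of that statement over $\CC$.

We turn to the second part of the question. For a Higgs sheaf $(E,\theta)$ of rank $r$, let $\pi:\PP(E)=\Proj\Sym E\to X$ be the projection, and put
$$
\xi=c_1(\CO_{\PP(E)}(1)),\qquad \lambda=\xi-\frac1r\pi^*c_1(E),\qquad \Delta(E)=2rc_2(E)-(r-1)c_1(E)^2.
$$
A local section $v$ of $\Omega^\vee$ gives an endomorphism $\theta_v$ of $E$. It extends to an $\CO_X$-linear derivation of $\Sym E$.

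\begin{defi}
A closed subscheme $Z\subset\PP(E)$ is \emph{invariant} if it is defined by a graded ideal $\CI\subset\Sym E$ that is stable under all the derivations $\theta_v$.
\end{defi}

Thus, for a vector bundle $E$, a subvariety is invariant when the vertical vector fields defined by $\theta$ are tangent to it. They need not vanish on it, as they do on the Higgs Grassmannian of rank one quotients.

\begin{theorem}\label{criterion}
For a Higgs bundle $(E,\theta)$ on $(X,D)$, the following are equivalent.
\begin{itemize}
\item[(1)] $(E,\theta)$ is semistable and, if $n\ge2$, $\Delta(E)\cdot H^{n-2}=0$.
\item[(2)] $\lambda^{\dim Z}\cdot Z\ge0$ for every invariant subvariety $Z\subset\PP(E)$.
\item[(3)] For every invariant subvariety $Z\subset\PP(E)$ and all nef divisors $L_1,\ldots,L_s$ on $X$, the polynomial
\begin{equation}\label{volpoly}
f_Z(x_0,\ldots,x_s)=\Big(x_0\lambda+\sum_{i=1}^s x_i\pi^*L_i\Big)^{\dim Z}\cdot Z
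\end{equation}
has nonnegative coefficients.
\end{itemize}
If these conditions hold and $\theta$ is nilpotent, then every such $f_Z$ is Lorentzian.
\end{theorem}

If $\theta=0$, all subvarieties are invariant, and (2) says that $\lambda$ is nef. Theorem \ref{criterion} is then the criterion of Miyaoka \cite{Miy} and Nakayama \cite{Nak}. For general $\theta$, the implication (1)$\Rightarrow$(2) for $\dim Z=1$ follows from the semistability of pullbacks to curves; see \cite{BHR}, and \cite{La22} for the logarithmic case. The new content is this implication in higher dimension. Kleiman's theorem does not reduce it to curves, because $\lambda$ need not be nef on $Z$.

\begin{remark}
Theorem \ref{criterion} does not decide whether curves alone suffice to detect (1), which is the conjecture of \cite{BG}. Also, the optimality in Theorem \ref{main} (1) refers to all Higgs flags. For the narrower class of steps of Hodge filtrations, we prove that the inequalities (\ref{FLineq}) are the only universal linear ones in degrees at most four (Proposition \ref{sharp}). We do not know this in higher degrees.
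\end{remark}

\subsection{Idea of the proof}

For this outline, assume that $c_1(E)=0$, so that $\lambda=\xi$.

\subsubsection*{Step 1: Moving an invariant subscheme}
Suppose that $\theta$ is nilpotent, and reduce modulo a large prime $p$. The inverse Cartier transform $V$ of Ogus and Vologodsky \cite{OV} is obtained by regluing the Frobenius pullback $F^*E$ with exponentials of the Higgs field \cite{LSZ}. We observe that these exponentials preserve the pullback of any invariant subscheme $Z$. This produces a subscheme $Z'\subset\PP(V)$ with
\begin{equation}\label{idea}
(\xi+m\pi^*H)^d\cdot Z'=p^n\Big(\xi+\frac mp\pi^*H\Big)^d\cdot Z,\qquad d=\dim Z.
\end{equation}

\subsubsection*{Step 2: The limit in $p$}
The connection on $V$ bounds its instability independently of $p$. By Langer's boundedness theorem in mixed characteristic, $V(mH)$ is globally generated for some $m$ independent of $p$. Hence the left side of (\ref{idea}) is nonnegative, and the term $\frac mp\pi^*H$ disappears as $p\to\infty$. A degeneration then removes the nilpotency assumption.

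The boundedness of inverse Cartier transforms is also central in the work of Langer \cite{La15,La22} and Arapura \cite{Ara}. Frobenius limits are used to prove inequalities for Chern characters of Hodge bundles by Zhang \cite{Zha} and Sun \cite{Sun}. As in \cite{Zha}, we perturb nef divisors to ample ones before reducing.

\subsubsection*{Step 3: Schubert classes}
A subvariety $\Sigma\subset G/P$ determines a $P$-stable subvariety of a projective closure of $G$. Twisting it by $\CP$ gives an invariant subvariety $Z$ of a projective bundle. We show that $\pi_*(\xi^{\dim G}\cdot Z)$ is a positive multiple of $\rho([\Sigma])$.

\subsection{Structure of the paper}
Section \ref{prelim} states the known results that we use. Section \ref{cartier} takes place in characteristic $p$ and constructs $Z'$. Theorem \ref{criterion} is proved in Section \ref{proofcriterion}. Section \ref{proofmain} contains the proofs of Theorem \ref{main} and Corollary \ref{hodge}, followed by an example on optimality for Hodge filtrations.

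\section{Preliminaries}\label{prelim}

\subsection{Conventions}

\subsubsection*{Higgs sheaf}
A Higgs sheaf is a torsion-free coherent sheaf $E$ with a map $\theta:E\to E\otimes\Omega$ such that the endomorphisms $\theta_v$ commute. It is a Higgs bundle if $E$ is locally free. It is \emph{nilpotent} if every product of $r$ of the $\theta_v$ vanishes, where $r$ is the rank of $E$. The slope of $E$ is $\mu(E)=c_1(E)\cdot H^{n-1}/r$. Semistability means that no $\theta$-stable subsheaf has larger slope. The symbols $\mu_{\max}$ and $\mu_{\min}$ refer to the Harder--Narasimhan filtration of the underlying sheaf.

\subsubsection*{Intersection number}
Subvarieties are closed and integral. On a projective scheme $Z$ of dimension $d$, intersection numbers of $d$ divisors are taken against the $d$-dimensional part of the fundamental cycle. Equivalently, they are read off from the terms of degree $d$ in the polynomial $\chi(Z,M_1^{k_1}\otimes\cdots\otimes M_s^{k_s})$.

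\subsubsection*{Lorentzian polynomial}
We need the following facts from \cite{BH}, and we count zero as Lorentzian. The polynomial $(\sum x_iM_i)^d\cdot Z$ is Lorentzian if the $M_i$ are nef $\QQ$-divisors on a projective variety $Z$ of dimension $d$ over any algebraically closed field. Lorentzian polynomials are preserved by limits, by positive scalars, by partial derivatives and by setting a variable equal to zero. A Lorentzian quadratic form has at most one positive eigenvalue. A polynomial $\sum_k\binom dk a_kx^ky^{d-k}$ is Lorentzian exactly when $(a_k)$ is nonnegative and log-concave with no internal zeros.

\subsection{Comparison of intersection numbers}

\begin{lemma}\label{Kclass}
Let $X$ be projective over an algebraically closed field. Let $A$ and $B$ be graded quotients of symmetric algebras of coherent sheaves on $X$. Suppose that $A_k$ and $B_k$ have the same class in the Grothendieck group of coherent sheaves for every $k$. Then $\Proj A$ and $\Proj B$ have the same dimension. They also have the same intersection numbers of $\xi$ and divisors pulled back from $X$.
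\end{lemma}

\begin{proof}
There is a $k_0$ such that, for all $k\ge k_0$ and all line bundles $M$ on $X$,
$$
\chi(\Proj A,\CO(k)\otimes\pi^*M)=\chi(X,A_k\otimes M).
$$
The same holds for $B$. So the polynomials that define the intersection numbers on the two schemes coincide.
\end{proof}

\subsection{Results on semistable sheaves}

The first result is due to Simpson \cite{Si92} for $D=\emptyset$. For the logarithmic case see \cite{La15} and \cite[Section 2]{La22}. It is needed for the formulation of Theorem \ref{criterion} in terms of $\Delta(E)$, but not for Theorem \ref{main}.

\begin{theorem}\label{bogomolov}
Let $(E,\theta)$ be a semistable Higgs bundle of rank $r$ on a complex pair $(X,D)$ with $n\ge2$. Then $\Delta(E)\cdot H^{n-2}\ge0$. If equality holds, then $\ch(E)=r\exp(c_1(E)/r)$ in $H^*(X,\QQ)$.
\end{theorem}

The next result is Langer's form of a construction of Simpson \cite{Si10}. It is \cite[Theorem 5.5]{La14} for the Lie algebroid $\Omega^\vee$ with zero bracket and zero anchor.

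\begin{theorem}\label{simpsonfil}
A semistable Higgs sheaf $(E,\theta)$ has a finite decreasing filtration $N^\bullet$ with $\theta(N^j)\subset N^{j-1}\otimes\Omega$ such that $\gr_NE$ is torsion-free and is semistable for the induced Higgs field of degree $-1$.
\end{theorem}

Finally, we use boundedness in mixed characteristic \cite[Section 4]{La04}.

\begin{theorem}\label{bounded}
Let $R$ be a finitely generated $\ZZ$-algebra. Let $\mathcal X\to\Spec R$ be smooth and projective with geometrically connected fibers, and let $H$ be relatively ample. The torsion-free sheaves $V$ on its geometric fibers with a given Hilbert polynomial and a given upper bound on $\mu_{\max}(V)$ form a bounded family. In particular, there is an integer $m$ such that all the sheaves $V(mH)$ are globally generated.
\end{theorem}

\section{Invariant subschemes and the inverse Cartier transform}\label{cartier}

In this section, $(X,D)$ is defined over an algebraically closed field $\Bbbk$ of characteristic $p$, and we fix a lift of the pair to $W_2(\Bbbk)$. We write $F$ for the absolute Frobenius morphism of $X$. It is finite and flat of degree $p^n$. Let $(E,\theta)$ be a nilpotent Higgs sheaf of rank $r<p$.

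\subsection{The construction}
We recall the description of the inverse Cartier transform given by Lan, Sheng and Zuo \cite{LSZ}. For the logarithmic version, see \cite{LSYZ}.

Cover $X$ by affine open sets $X_\alpha$ whose lifts have \'etale coordinates $t_1,\ldots,t_n$ such that the lift of $D$ is given by $t_1\cdots t_n=0$. The coordinates that do not define components of $D$ are thus units. The forms $dt_i/t_i$ are a basis of $\Omega$, with dual basis $\delta_i=t_i\partial/\partial t_i$. Let $\tilde F_\alpha$ be the lift of $F$ with $t_i\mapsto t_i^p$. Its differential, divided by $p$, is the map
$$
\zeta_\alpha:F^*\Omega\to\Omega,\qquad F^*(dt_i/t_i)\mapsto dt_i/t_i,
$$
on $X_\alpha$. By \cite[Sections 2 and 4.2]{DI}, the differences of the lifts give maps $h_{\alpha\beta}:F^*\Omega\to\CO$ on $X_\alpha\cap X_\beta$ such that
\begin{equation}\label{DIcocycle}
h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma},\qquad
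d\big(h_{\alpha\beta}(F^*\omega)\big)=(\zeta_\beta-\zeta_\alpha)(F^*\omega)
\end{equation}
for all local sections $\omega$ of $\Omega$.

Put $\Theta=F^*\theta:F^*E\to F^*E\otimes F^*\Omega$, and let $\nabla^{\can}$ be the canonical connection on $F^*E$. Define
$$
\nabla_\alpha=\nabla^{\can}+\zeta_\alpha(\Theta),\qquad
g_{\alpha\beta}=\exp\big(h_{\alpha\beta}(\Theta)\big)=\sum_{j<r}\frac{h_{\alpha\beta}(\Theta)^j}{j!}.
$$
The operators $F^*\theta_v$ commute with each other and with $\nabla^{\can}$, and any product of $r$ of them vanishes. Hence (\ref{DIcocycle}) gives $g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma}$ and $\nabla_\alpha\circ g_{\alpha\beta}=g_{\alpha\beta}\circ\nabla_\beta$. The sheaves $F^*E|_{X_\alpha}$ therefore glue to a torsion-free sheaf $V$ of rank $r$ with a logarithmic connection $\nabla$.

\subsection{A bound on the instability}
The following lemma is well known; compare \cite{La15}. We include a proof because the constant must be independent of $p$.

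\begin{lemma}\label{instability}
Suppose that $(E,\theta)$ is semistable, and let $a\ge0$ be an integer such that $\Omega^\vee(aH)$ is globally generated. Then
$$
\mu_{\max}(V)\le p\,\mu(E)+(r-1)aH^n.
$$
\end{lemma}

\begin{proof}
Let $W\subset V$ be a nonzero saturated subsheaf that is stable under $\nabla$. It is given by subsheaves $W_\alpha\subset F^*E|_{X_\alpha}$ with $W_\alpha=g_{\alpha\beta}W_\beta$.

On $X_\alpha$ we have $\nabla_{\delta_i}=\nabla^{\can}_{\delta_i}+\Theta_i$, where $\Theta_i=F^*\theta_{\delta_i}$. The two summands commute. Moreover $(\nabla^{\can}_{\delta_i})^p=\nabla^{\can}_{\delta_i}$, because $\delta_i^p=\delta_i$, and $\Theta_i^p=0$. Thus
$$
(\nabla_{\delta_i})^p-\nabla_{\delta_i}=-\Theta_i.
$$
It follows that $W_\alpha$ is stable under the $\Theta_i$. It is then also stable under $\nabla^{\can}$ and under the gluing maps. So the $W_\alpha$ agree on overlaps as subsheaves of $F^*E$, and they define a saturated subsheaf $W^\flat\subset F^*E$.

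By Cartier descent at the generic point, there is a saturated subsheaf $E'\subset E$ such that $F^*E'$ and $W^\flat$ agree generically. As $F$ is flat, $F^*E'$ is saturated, and so $F^*E'=W^\flat$. By faithful flatness, $E'$ is $\theta$-stable. The sheaf $W$ is obtained from $W^\flat$ by regluing with unipotent automorphisms, so the two sheaves have the same determinant. Therefore
$$
\mu(W)=p\,\mu(E')\le p\,\mu(E)=\mu(V),
$$
where the last equality is the case $W=V$.

Now let $V_j$ be a proper nonzero step of the Harder--Narasimhan filtration of $V$. Its slope exceeds $\mu(V)$, so it is not stable under $\nabla$. Hence $\nabla$ induces a nonzero $\CO_X$-linear map $V_j\to(V/V_j)\otimes\Omega$. Since $\Omega$ is a subbundle of a direct sum of copies of $\CO_X(aH)$, we get
$$
\mu_{\min}(V_j)\le\mu_{\max}(V/V_j)+aH^n.
$$
Summing over $j$ gives $\mu_{\max}(V)-\mu_{\min}(V)\le(r-1)aH^n$, and the lemma follows.
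\end{proof}

\subsection{The transform of an invariant subscheme}

\begin{prop}\label{transform}
Let $Z\subset\PP(E)$ be a closed subscheme of dimension $d$. Suppose that it is defined by a $\theta$-stable ideal $\CI$ generated in degrees at most $e$, and that $p>e(r-1)$. Then there is a closed subscheme $Z'\subset\PP(V)$ of dimension $d$ such that
\begin{equation}\label{scaling}
(x\xi+p\,\pi^*L)^d\cdot Z'=p^n\,(x\xi+\pi^*L)^d\cdot Z
\end{equation}
for all $x\in\QQ$ and all $\QQ$-divisors $L$ on $X$. If $Z$ is irreducible, then so is $Z'$. Moreover, $V$ and $F^*E$ have the same class in the Grothendieck group.
\end{prop}

\begin{proof}
Put $A=\Sym E/\CI$. Since $F$ is flat, $F^*\CI$ is an ideal of $\Sym F^*E$, with quotient $F^*A$.

We claim that the gluing maps preserve $F^*\CI$. Write $N=h_{\alpha\beta}(\Theta)$. It is an $\CO_X$-linear combination of operators $F^*\theta_v$. Hence the derivation $\partial_N$ of $\Sym F^*E$ that extends $N$ preserves $F^*\CI$. For $j\le e$, let $N_1,\ldots,N_j$ be the actions of $N$ on the factors of $(F^*E)^{\otimes j}$. They commute and satisfy $N_i^r=0$. As $j(r-1)<p$, we have
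$$
\exp(N_1)\cdots\exp(N_j)=\sum_{l=0}^{j(r-1)}\frac{(N_1+\cdots+N_j)^l}{l!}.
$$
So $\Sym^j(g_{\alpha\beta})$ is a polynomial in $\partial_N$, and it preserves $F^*\CI_j$. Since $\CI$ is generated in degrees at most $e$, the automorphism $\Sym(g_{\alpha\beta})$ maps $F^*\CI$ into itself. The same holds for its inverse, which proves the claim.

The algebras $F^*A|_{X_\alpha}$ therefore glue to a quotient $A'$ of $\Sym V$. Set $Z'=\Proj A'$.

Let $E^{(j)}\subset E$ be the subsheaf generated by the images of all products of $j$ operators $\theta_v$. This is a finite decreasing filtration. Give $\Sym^kE$ the product filtration, and give $A_k$ its image. The map $g_{\alpha\beta}-1$ sends $F^*E^{(j)}$ into $F^*E^{(j+1)}$. Hence the gluing maps preserve the pulled back filtration of $F^*A_k$, and they act as the identity on its graded pieces. So $A'_k$ and $F^*A_k$ have filtrations with the same graded pieces. The same is true of $V$ and $F^*E$.

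By Lemma \ref{Kclass}, the intersection numbers on $Z'$ equal those on
$$
Z''=\Proj F^*A=Z\times_{X,F}X.
$$
The projection $Z''\to Z$ is finite and flat of degree $p^n$. It pulls $\xi$ back to $\xi$, and $\pi^*L$ back to $p\,\pi^*L$. It is only semilinear over $\Bbbk$, but this does not affect degrees because $\Bbbk$ is perfect. The projection formula gives (\ref{scaling}).

Finally, $Z''\to Z$ is a homeomorphism. If $Z$ is irreducible, then the nonempty open sets $Z'|_{X_\alpha}\cong Z''|_{X_\alpha}$ are irreducible, and any two of them meet. Hence $Z'$ is irreducible.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{proofcriterion}

We return to a pair $(X,D)$ over $\CC$. We first prove the positivity statement for torsion-free sheaves and arbitrary invariant subschemes. Both occur in the reduction to the nilpotent case.

\begin{theorem}\label{general}
Let $(E,\theta)$ be a semistable Higgs sheaf of rank $r$. Put $\delta=c_1(E)/r$, and suppose that $\ch(E)=r\exp(\delta)$ in $H^*(X,\QQ)$. Let $Z\subset\PP(E)$ be a nonempty invariant closed subscheme, and let $L_1,\ldots,L_s$ be nef $\QQ$-divisors on $X$. Then the polynomial $f_Z$ of {\rm (\ref{volpoly})} has nonnegative coefficients. It is Lorentzian if $\theta$ is nilpotent and $Z$ is irreducible.
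\end{theorem}

\subsection{Nilpotent Higgs fields}

\begin{proof}[Proof of Theorem \ref{general} for nilpotent $\theta$]
Both conclusions pass to limits. Replacing $L_i$ by $L_i+\varepsilon H$, we may assume that the $L_i$ are ample. Put $d=\dim Z$ and $M=\det E$. Let $\CI$ be a $\theta$-stable ideal defining $Z$, generated in degrees at most $e$. Choose $a\ge0$ such that $\Omega^\vee(aH)$ is globally generated.

Spread out $X$, $D$, $H$, the $L_i$, $E$, $\theta$ and $\CI$ over a finitely generated subring $R\subset\CC$. After localizing $R$, we may assume the following.
\begin{itemize}
\item[(i)] $R$ is smooth over $\ZZ$. The model of $X$ is smooth and projective over $R$ with geometrically connected fibers, and the model of $D$ has relative simple normal crossings.
\item[(ii)] On every fiber, $H$ and the $L_i$ are ample and $\Omega^\vee(aH)$ is globally generated.
\item[(iii)] The model of $E$ is flat over $R$, and its geometric fibers are nilpotent Higgs sheaves.
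\item[(iv)] The model of $\CI$ is $\theta$-stable and generated in degrees at most $e$. The model of $Z$ is flat over $R$. Its geometric fibers are irreducible if $Z$ is irreducible.
\item[(v)] The Higgs sheaves on the geometric fibers are semistable.
\end{itemize}
Property (v) is the usual openness argument; compare \cite[Proposition 2.3.1]{HL}. By Grothendieck's lemma, the torsion-free quotients of the fibers of $E$ with slope less than $\mu(E)$ are parametrized by a subscheme of finite type of the relative Quot scheme. Being a Higgs quotient is a closed condition on it. The image of this closed subset in $\Spec R$ is constructible. It misses the generic point, since $(E,\theta)$ is semistable over $\CC$.

Every large prime $p$ is the residue characteristic of a closed point of $\Spec R$. Choose such a point, and let $\Bbbk$ be an algebraic closure of its residue field. Denote the fibers over $\Bbbk$ by $X_p$, $E_p$ and $Z_p$. By (i), the map $R\to\Bbbk$ lifts to $W_2(\Bbbk)$. For $p>\max\{r,e(r-1)\}$, Section \ref{cartier} therefore gives a sheaf $V_p$ on $X_p$ and a subscheme $Z'_p\subset\PP(V_p)$.

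Write $p=qr+b$ with $0\le b<r$, and put $W_p=V_p\otimes M^{-q}$. By Lemma \ref{instability},
$$
\mu_{\max}(W_p)\le b\,\delta\cdot H^{n-1}+(r-1)aH^n.
$$
This is bounded independently of $p$. By Proposition \ref{transform}, $\ch_j(V_p)=\ch_j(F^*E_p)=p^j\ch_j(E_p)$. The model of $E$ has a finite locally free resolution, which restricts to a resolution on each fiber by flatness. So its Chern numbers on $X_p$ can be computed on $X$. The Riemann--Roch theorem and the assumption on $\ch(E)$ now give
$$
\chi(X_p,W_p(tH))=r\int_X\exp(b\delta+tH)\,\mathrm{td}(X).
$$
Thus at most $r$ Hilbert polynomials occur.

By Theorem \ref{bounded}, there is an integer $m$, independent of $p$, such that $W_p(mH)$ is globally generated. Since $qM=(p-b)\delta$, the class
$$
\eta_p=\xi-p\,\pi^*\delta+\pi^*(b\delta+mH)
$$
is nef on $\PP(V_p)$. Applying (\ref{scaling}), and then the flatness in (iv), we obtain
\begin{align*}
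&p^{-n}\Big(x_0\eta_p+\sum_i x_i\,p\,\pi^*L_i\Big)^d\cdot Z'_p\\
&\qquad=\Big(x_0\Big(\lambda+\frac1p\pi^*(b\delta+mH)\Big)+\sum_i x_i\pi^*L_i\Big)^d\cdot Z.
\end{align*}
The left side involves only nef divisors, so its coefficients are nonnegative. If $Z$ is irreducible, then the cycle of $Z'_p$ is a positive multiple of a variety, and the left side is Lorentzian. As $p\to\infty$, the right side converges to $f_Z$.
\end{proof}

\subsection{Arbitrary Higgs fields}

\begin{proof}[Proof of Theorem \ref{general} in general]
Take the filtration $N^\bullet$ of Theorem \ref{simpsonfil}, and let $(E_0,\theta_0)$ be the associated graded Higgs sheaf. It is semistable and nilpotent, and $\ch(E_0)=\ch(E)$.

Write $Z=\Proj A$, where $A=\Sym E/\CI$ and $\CI$ is $\theta$-stable. Give each $A_k$ the image of the product filtration on $\Sym^kE$. We obtain a surjection of graded algebras
$$
\Sym E_0\longrightarrow\gr A.
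$$
Each $\theta_v$ acts on $A$ as a derivation that lowers the filtration by at most one. It therefore induces a derivation of $\gr A$ that lowers the filtration degree by one. The surjection intertwines this derivation with $(\theta_0)_v$, because it does so on $E_0$. Hence its kernel is $\theta_0$-stable, and $Z_0=\Proj\gr A$ is an invariant subscheme of $\PP(E_0)$.

By Lemma \ref{Kclass}, $f_Z=f_{Z_0}$. This polynomial has nonnegative coefficients by the nilpotent case.
\end{proof}

\subsection{The numerical criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (1). Then $\ch(E)=r\exp(c_1(E)/r)$. This is trivial if $n=1$, and it follows from Theorem \ref{bogomolov} if $n\ge2$. So Theorem \ref{general} gives (3) and the last assertion. Taking the coefficient of $x_0^{\dim Z}$ shows that (3) implies (2).

Assume (2). Let $Q$ be a torsion-free Higgs quotient of $E$ of rank $q>0$. Let $C$ be a general complete intersection curve of divisors in a large multiple of $H$. Then $Q$ is locally free along $C$. The subvariety $\PP(Q|_C)$ is invariant, since it is defined by the ideal of $C$ and the kernel of $E\to Q$. Hence
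$$
0\le\lambda^q\cdot\PP(Q|_C)=\Big(c_1(Q)-\frac qr c_1(E)\Big)\cdot C.
$$
Thus $(E,\theta)$ is semistable. If $n\ge2$, let $S$ be a general complete intersection surface of the same kind. Then $\PP(E|_S)$ is invariant, and
$$
0\le\lambda^{r+1}\cdot\PP(E|_S)=-\frac1{2r}\Delta(E)\cdot S.
$$
With Theorem \ref{bogomolov}, this gives $\Delta(E)\cdot H^{n-2}=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Schubert classes as direct images}

Let $(\CP,\theta)$ be a Higgs $P$-bundle of flat type, and put $E=\CP(U)$. Consider the representation $W=\End(U)\oplus\CC$, where $G$ acts by left multiplication on the first summand and trivially on the second. The associated Higgs bundle
$$
\widetilde E=\CP(W^\vee)=(E^\vee)^{\oplus\dim U}\oplus\CO_X
$$
is semistable and has vanishing rational Chern classes. It is nilpotent if $E$ is.

The space $\PP(W^\vee)$ parametrizes lines in $W$. Embed $G$ in it by $g\mapsto[g:1]$, and let $\overline G$ be the closure. Put $N=\dim G$. For a subvariety $\Sigma\subset G/P$ of codimension $k$, let $Y\subset\overline G$ be the closure of
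$$
\{g\in G\mid g^{-1}P\in\Sigma\}.
$$
It is stable under left multiplication by $P$, and it has dimension $N-k$. It is irreducible because $P$ is connected. Define
$$
Z=\CP\times^PY\subset\PP(\widetilde E).
$$

\begin{lemma}\label{pushforward}
For every subvariety $S\subset X$, the restriction $Z_S=Z\times_XS$ is an invariant subvariety of $\PP(\widetilde E)$. In the rational homology of $X$, we have
$$
\pi_*\big(\xi^N\cap[Z_S]\big)=\deg(\overline G)\;\rho([\Sigma])\cap[S].
$$
\end{lemma}

\begin{proof}
The map $Z_S\to S$ is an \'etale locally trivial fibration with fiber $Y$, so $Z_S$ is integral. The homogeneous ideal of $Y$ is stable under $P$, hence under its Lie algebra. As $\theta$ takes values in $\mathrm{ad}(\CP)$, the associated ideal of $\Sym\widetilde E$ is $\theta$-stable. It remains so after adding the ideal of $S$, because the derivations $\theta_v$ are $\CO_X$-linear. Thus $Z_S$ is invariant.

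Let $\tau\in H^{2k}(BP,\QQ)$ be the $P$-equivariant integral of $\xi^N$ over $Y$. Integration along the fiber commutes with base change. Hence, for every principal $P$-bundle $\CP$,
$$
\pi_*\big(\xi^N\cap[Z_S]\big)=\tau(\CP)\cap[S].
$$
By the definition of $\rho$, it remains to show that $\tau$ restricts to $\deg(\overline G)[\Sigma]$ on $G/P$.

So take the $P$-bundle $G\to G/P$. The map $(h,y)\mapsto(hP,hy)$ identifies the associated projective bundle with $G/P\times\PP(W^\vee)$, and $\xi$ becomes the hyperplane class of the second factor. The subvariety $G\times^PY$ lies in $G/P\times\overline G$. For $g\in G$, the point $(hP,g)$ belongs to it exactly when $h^{-1}g\in Y$, that is, when $hP\in g\Sigma$. Its part over $G$ is therefore the family of translates $g\Sigma$. A general linear subspace of codimension $N$ meets $\overline G$ transversally in $\deg(\overline G)$ points, all of which lie in $G$. So the direct image of $\xi^N\cap[G\times^PY]$ is the class of $\deg(\overline G)$ translates of $\Sigma$.
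\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma\subset G/P$ have codimension $k$, and let $S\subset X$ have dimension $k+b$. Then $\dim Z_S=N+b$, and $\lambda=\xi$ numerically on $\PP(\widetilde E)$. By Lemma \ref{pushforward},
$$
\frac{\partial^Nf_{Z_S}}{\partial x_0^N}\Big|_{x_0=0}
=\frac{(N+b)!}{b!}\,\deg(\overline G)\;\rho([\Sigma])\cdot\Big(\sum_ix_iL_i\Big)^b\cdot S.
$$
Apply Theorem \ref{general} to $\widetilde E$ and $Z_S$. For $b=0$, it shows that $\rho([\Sigma])$ is nef. This proves the ``if'' part of (1).

If $\theta$ is nilpotent, then $f_{Z_S}$ is Lorentzian, and hence so is the polynomial above. For the last assertion of (2), take $S=X$ and let the $L_i$ be a basis of $N^1(X)_{\mathbb R}$ consisting of ample divisors.

For the ``only if'' part of (1), take $X=G/P$, $D=\emptyset$ and $\theta=0$, with the $P$-bundle $G\to G/P$. The induced $G$-bundle is trivial, so these data are of flat type, and $\rho$ is the identity. The coefficients of $\gamma$ in the Schubert basis are its degrees on the Schubert varieties of dimension $k$. They are nonnegative if $\gamma$ is nef.
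\end{proof}

\subsection{Hodge bundles}

\begin{proof}[Proof of Corollary \ref{hodge}]
We apply Theorem \ref{main} to the flag of Example \ref{vhs}, with $G$ the general linear group.

A Schur class of a tautological quotient bundle on the flag variety is either zero or a Schubert class. Products of Schubert classes are nonnegative combinations of Schubert classes. This proves (1).

For (2), let $K$ be the kernel of $E\to\bigoplus_{i\ge j}\CF^i/\CF^{i+1}$, and let $u$ be its rank. If $u=0$, then all Chern classes of $\CF^j$ of positive degree vanish, and there is nothing to prove. Otherwise $K^\vee$ is a Higgs quotient of $E^\vee$, so $\PP(K^\vee)$ is an invariant subvariety of $\PP(E^\vee)$. Since $c(K)c(\CF^j)=1$, we have
$$
\xi^{u-1+k}\cdot\pi^*H^{n-k}\cdot\PP(K^\vee)=c_k(\CF^j)\cdot H^{n-k}.
$$
By Theorem \ref{general}, the polynomial $(x_0\xi+x_1\pi^*H)^{u-1+n}\cdot\PP(K^\vee)$ is Lorentzian. This gives (2).

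For (3), let $\sigma_\Sigma$ be the Schubert class dual to a Schubert variety $\Sigma$ of dimension $k$. Put $a_\Sigma=\rho(\sigma_\Sigma)\cdot S$, which is nonnegative by Theorem \ref{main}. Then
$$
\rho(\gamma)\cdot S=\sum_\Sigma a_\Sigma\,(\gamma\cdot\Sigma),\qquad
\ell^k\cdot S=\sum_\Sigma a_\Sigma\,(\ell_0^k\cdot\Sigma).
$$
Every $\ell_0^k\cdot\Sigma$ is positive, so (3) follows.
\end{proof}

\subsection{An example}

The bundle used for the ``only if'' part of Theorem \ref{main} does not come from a Hodge filtration. In low degrees, the following construction shows that Hodge filtrations satisfy no further inequalities of this kind.

\begin{prop}\label{sharp}
Let $\Phi=\sum_{|\nu|=k}a_\nu s_\nu$ with $k\ge1$. Suppose that $\int_X\Phi(\CF^j)\ge0$ for every step $\CF^j$ of every polarized complex variation of Hodge structure on a smooth projective variety $X$ of dimension $k$. Then $a_\nu\ge0$ whenever $\nu$ has at most two rows or at most two columns.

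In particular, for $k\le4$ the hypothesis holds if and only if all the $a_\nu$ are nonnegative.
\end{prop}

\begin{proof}
Let $\nu=(a,b)$ with $a\ge b\ge0$ and $a+b=k$. Fix a Hermitian form of signature $(2,a)$, and let $\mathcal D\subset\mathrm{Gr}(2,a+2)$ be the domain of positive planes. By \cite{Bor}, there is a torsion-free cocompact lattice $\Gamma\subset\mathrm{SU}(2,a)$. The projective manifold $B=\Gamma\backslash\mathcal D$ has dimension $2a$. It carries a polarized complex variation $\CV$ whose Hodge filtration has a single proper step, the tautological bundle $\CF$ of rank two. This bundle is nef \cite{Gri}.

Let $\mathcal S$ be the tautological subbundle on the Grassmannian. By Hirzebruch's proportionality theorem \cite{Hir}, the Chern numbers of $\CF$ are a fixed positive multiple of those of $\mathcal S^\vee$.

Let $H$ be ample on $B$, and let $\varepsilon>0$ be rational. Cut $\PP(\CF)$ by $a-b+1$ general very ample divisors proportional to $\xi+\varepsilon\pi^*H$. The result is a smooth projective variety of dimension $k$, to which we pull back the variation. Applying the hypothesis and letting $\varepsilon\to0$ gives
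$$
0\le\int_{\PP(\CF)}\pi^*\Phi(\CF)\,\xi^{a-b+1}=\int_B\Phi(\CF)\,s_{(a-b)}(\CF).
$$
On the Grassmannian, $s_{(a-b)}(\mathcal S^\vee)$ is the Schubert class dual to $s_{(a,b)}(\mathcal S^\vee)$. So the last integral is a positive multiple of $a_\nu$.

The dual variation has the step $(\CV/\CF)^\vee$. Since $c(\CV)=1$, we have $s_\kappa((\CV/\CF)^\vee)=s_{\kappa'}(\CF)$, where $\kappa'$ is the conjugate of the partition $\kappa$. The same argument therefore gives $a_{\nu'}\ge0$.

Every partition of $k\le4$ has at most two rows or at most two columns. The last assertion now follows from Corollary \ref{hodge} (1).
\end{proof}

\end{document}
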